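\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Sharp Low Mach Number Limit on the Airfoil Problem]{Sharp Low Mach Number Limit and the Subsonic Range for the Airfoil Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady irrotational Euler flows past an obstacle in $\R^n$, $n\ge2$, under a conservative force. Li, Wang and Xiang justified the low Mach number limit for $n\ge3$ and square integrable force potentials, with spatial decay of order at most $n/2$. We replace their hypotheses by a Dini condition, which is sharp at infinity. The flow is then unique among all weak potential flows with Mach number at most one. For an analytic pressure law it is analytic in $\ve^2$ throughout the subsonic range, where $\ve$ is the compressibility parameter. If the force potential decays like $|x|^{-\sigma}$, the compressible and incompressible flows differ by $O(\ve^2|x|^{-\min\{\sigma,n\}})$, with a logarithm when $\sigma=n$. These rates are optimal, and they also hold for subsonic-sonic flows. Finally, the subsonic range need not be an interval, even for a smooth ball-like obstacle and no force.
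\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a steady homentropic gas flowing past an obstacle at low Mach number. Its density $\rho$, velocity $u$ and pressure $p$ obey
\begin{equation}\label{euler}
\dv(\rho u)=0,\qquad \dv(\rho u\otimes u)+\nabla p=\rho\nabla\phi,\qquad p=\frac{\tilde p(\rho)-\tilde p(1)}{\ve^2},
\end{equation}
where $\phi$ is the potential of the force and $\ve>0$ is the compressibility parameter. The function $\tilde p\in C^2(0,\infty)$ satisfies
\begin{equation}\label{press}
\tilde p'(\rho)>0,\qquad 2\tilde p'(\rho)+\rho\tilde p''(\rho)>0 .
\end{equation}
The Mach number is $M=\ve|u|/\sqrt{\tilde p'(\rho)}$. Letting $\ve\to0$ leads formally to
\begin{equation}\label{inc}
\dv\bar u=0,\qquad \dv(\bar u\otimes\bar u)+\nabla\bar p=\nabla\phi .
\end{equation}

Plane subsonic flows past a profile were constructed by Frankl and Keldysh \cite{FK}, Shiffman \cite{Sh} and Bers \cite{Be1}. Finn and Gilbarg \cite{FG1,FG2} studied uniqueness and the far field in the plane and in space. For $n\ge3$, Dong and Ou \cite{DO} obtained subsonic flows for all free-stream speeds below a critical value. Huang, Wang and Wang \cite{HWW} obtained a subsonic-sonic weak solution at that value. Gu and Wang \cite{GW} added a conservative force. The expansion of the flow in powers of the Mach number goes back to Janzen and Rayleigh; see \cite{Be2} for the classical theory and \cite{WK} for recent computations.

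Our starting point is the theorem of Li, Wang and Xiang \cite{LWX}. They assume $n\ge3$, a $C^{2,\alpha}$ boundary, and
\begin{equation}\label{old}
\phi\in L^2\cap L^\infty,\qquad (1+|x|^b)\nabla\phi\in L^\ell,\qquad \ell>n,\qquad \sigma:=b+\tfrac n\ell-1>0 .
\end{equation}
They prove
\[
|u^\ve-\bar u|\le C\ve^2(1+|x|)^{-\min\{\sigma,n/2\}},
\]
together with $\rho^\ve=1+O(\ve^2)$ and weak convergence of the pressure gradient. Nozzles are treated in \cite{LWX2,MWX}. Without force, Ma and Wang \cite{MW} later showed that subsonic flows approach the free stream at the rate $|x|^{1-n}$, and incompressible flows at the rate $|x|^{-n}$. They asked whether the latter rate is optimal and whether it holds for compressible flows.

We improve these results in four ways, in every dimension $n\ge2$.
\begin{enumerate}
\item Condition \eqref{old} is replaced by a Dini condition on the mean oscillation of $\phi$. Uniqueness holds among all weak potential flows with $M\le1$. For analytic $\tilde p$, the Janzen--Rayleigh series of $(\rho,u,p)$ converges for small $\ve$ and continues analytically up to the critical parameter $\ve_c$ (Theorem \ref{T1}).
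\item The exponent $\min\{\sigma,n/2\}$ is raised to the optimal $\min\{\sigma,n\}$, with a necessary logarithm at $\sigma=n$. The estimate allows sonic points. This also answers both questions of \cite{MW} (Theorem \ref{T2}).
\item The Dini condition at infinity is sharp. For every non-Dini rate of decay there is a force which admits no flow, however small $\ve$ is (Theorem \ref{T3}).
\item One would like to add that subsonic flows exist exactly for $\ve<\ve_c$. This is false, even without force (Theorem \ref{T4}). We know of no earlier example.
\end{enumerate}

In place of the variational method of \cite{DO,LWX}, we run a Campanato iteration through all scales, from infinity down to zero. At small scales, Dini mean oscillation is the condition used by Dong and Kim \cite{DK} and Dong, Lee and Kim \cite{DLK}. The compactness proof of the basic step follows the usual pattern of partial regularity theory, as in \cite{Ev}. Theorem \ref{T3} is a large-scale relative of the examples with continuous, non-Dini coefficients in \cite{JMV}. For Theorem \ref{T4} we attach to the obstacle a small fin which is aligned with the flow at one Mach number but not at a lower one. That sharp features obstruct subsonic flow is familiar from Elling's work on corners \cite{El}. Our fins are smooth and we use an energy argument.

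Section 2 formulates the problem and states the theorems. Section 3 contains the linear theory. Theorem \ref{T1} is proved in Section 4, Theorems \ref{T2} and \ref{T3} in Section 5, and Theorem \ref{T4} in Section 6.

\section{Airfoil Problem and the Main Theorems}

\subsection{Airfoil problem}
Let $\D\subset\R^n$, $n\ge2$, be a nonempty bounded open set with boundary $\Gamma$ of class $C^{1,\alpha}$, $0<\alpha<1$. We assume that $\Omega=\R^n\setminus\overline\D$ is connected, and we place the origin on $\Gamma$. The free stream has density $1$ and velocity $u_\infty=q_\infty e_1$, with $q_\infty>0$. The potential $\phi$ is continuous on $\overline\Omega$ and tends to $0$ at infinity.

We write $\Div f=0$ to mean
\[
\int_\Omega f\cdot\nabla\zeta\,dx=0\qquad\text{for all }\zeta\in C_c^\infty(\R^n).
\]
This includes the slip condition on $\Gamma$. For $x\in\overline\Omega$, let $\Omega_r(x)=\Omega\cap B_r(x)$ and let $f_{x,r}$ be the mean of $f$ over $\Omega_r(x)$. Put
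\[
\|f\|_{x,r}=\big((|f|^2)_{x,r}\big)^{1/2},\qquad E(f;x,r)=\|f-f_{x,r}\|_{x,r},\qquad \omega_f(r)=\sup_{x\in\overline\Omega}E(f;x,r).
\]

\subsection{Potential formulation}
Set $\delta=\ve^2$, $c_0^2=\tilde p'(1)$, and
\[
\tilde h(\rho)=\int_1^\rho\frac{\tilde p'(t)}t\,dt,\qquad \tilde H=\tilde h+\frac{\tilde p'}2 .
\]
Both functions increase by \eqref{press}. As in \cite[Section 2.3]{LWX}, we take $\tilde H(0+)<0$. This holds for $\tilde p=\rho^\gamma$, $\gamma\ge1$. The range $J$ of $\tilde H$ is then an open interval containing $[0,c_0^2/2]$. It lies in the range of $\tilde h$, because $\tilde H>\tilde h$ and the two functions have the same supremum.

For $u=\nabla\varphi$, the momentum equation is replaced by Bernoulli's law, which gives
\begin{equation}\label{bern}
\rho=\tilde h^{-1}(\delta B),\qquad p=B\int_0^1\tilde h^{-1}(t\delta B)\,dt,\qquad B=\phi+\frac{q_\infty^2-|u|^2}2 .
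\end{equation}
The mass flux is $\rho u=A(\delta,\phi,u)$, where
\[
A(\delta,s,\xi)=\tilde h^{-1}\Big(\delta s+\delta\,\frac{q_\infty^2-|\xi|^2}2\Big)\xi,\qquad
\partial_\xi A=\rho\Big(I-\frac{\delta\,\xi\otimes\xi}{\tilde p'(\rho)}\Big).
\]
The eigenvalues of $\partial_\xi A$ are $\rho$ and $\rho(1-M^2)$. If $\delta(s+q_\infty^2/2)\in J$, then $M\le1$ exactly on the ball
\[
|\xi|\le Q(\delta,s),\qquad \delta Q^2=\tilde p'\circ\tilde H^{-1}\big(\delta(s+q_\infty^2/2)\big),
\]
and $A(\delta,s,\cdot)$ is strictly monotone on this closed ball.

Let $\ve^*>0$ be the supremum of the $\ve<c_0/q_\infty$ for which $\ve^2(\phi+q_\infty^2/2)$ takes its values in a compact subset of $J$. If $\phi=0$, then $\ve^*=c_0/q_\infty$. If $\tilde p=\rho^\gamma$ and $\ve>\ve^*$, then either the free stream is supersonic or \eqref{bern} has no solution at some point.

\medskip
\noindent\textbf{Problem 1.} Given $0<\ve<\ve^*$, find $u=\nabla\varphi\in L^\infty(\Omega)$ such that
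\[
|u|\le Q(\delta,\phi)\ \text{ a.e.},\qquad \Div A(\delta,\phi,u)=0,\qquad \lim_{r\to\infty}\|u-u_\infty\|_{0,r}=0 .
\]
A solution is called a \emph{flow}. It is \emph{subsonic} if $\esssup M<1$. We denote by $\mathcal S$ the set of $\ve\in(0,\ve^*)$ for which a subsonic flow exists.
\medskip

For $\delta=0$ we put $Q=\infty$, and the problem becomes linear. Its unique solution $\bar u$ is given by Proposition \ref{lin}. With $\bar p=\phi+(q_\infty^2-|\bar u|^2)/2$, it solves \eqref{inc}.

\subsection{Main theorems}
For $0\le\beta\le\alpha$, let $X^\beta$ be the space of functions on $\Omega$ with
\[
\|f\|_{X^\beta}=\|f\|_{L^\infty}+\int_0^\infty\omega_f(r)\,\frac{dr}r+\sup_{r>0}r^{-\beta}\omega_f(r)<\infty .
\]
Its elements are uniformly continuous. By Campanato's theorem, $X^\beta=X^0\cap C^\beta(\overline\Omega)$ for $\beta>0$.

\begin{theorem}\label{T1}
Let $\phi\in X^\beta$, $0\le\beta\le\alpha$, tend to $0$ at infinity.
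\begin{enumerate}
\item[(i)] For each $\ve\in(0,\ve^*)$ there is at most one flow $u^\ve$. It satisfies $(\rho^\ve,u^\ve)\to(1,u_\infty)$ uniformly as $|x|\to\infty$.
\item[(ii)] The set $\mathcal S$ is open and has a component $(0,\ve_c)$. If $\ve_c<\ve^*$, then $\sup M^\ve\to1$ as $\ve\uparrow\ve_c$, and there is a flow at $\ve=\ve_c$, with $\esssup M=1$.
\item[(iii)] The map $\ve^2\mapsto(\rho^\ve,u^\ve,p^\ve)\in(X^\beta)^{n+2}$, given the value $(1,\bar u,\bar p)$ at $0$, is $C^1$ for $\ve\in\mathcal S\cup\{0\}$. In particular,
\[
\|(\rho^\ve-1,\ u^\ve-\bar u,\ p^\ve-\bar p)\|_{X^\beta}=O(\ve^2)\qquad\text{as }\ve\to0.
\]
The map is $C^k$ if $\tilde p\in C^{k+1}$, and real analytic if $\tilde p$ is. In the latter case its Taylor series in $\ve^2$ converges to it in $X^\beta$ for small $\ve$.
\end{enumerate}
\end{theorem}

Now fix $0<\beta\le\alpha$. We write $f\in Y_\tau$ if, for all large $|x|$,
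\[
|f(x)|+|x|^\beta[f]_{C^\beta(B_{|x|/4}(x))}\le C|x|^{-\tau}.
\]
For $\sigma>0$ let
\[
W_\sigma(x)=\begin{cases}(1+|x|)^{-\min\{\sigma,n\}},&\sigma\ne n,\\ (1+|x|)^{-n}\log(2+|x|),&\sigma=n.\end{cases}
\]

\begin{theorem}\label{T2}
Let $\phi\in C^\beta(\overline\Omega)\cap Y_\sigma$ with $\sigma>0$. Then Theorem \ref{T1} applies. For every $\ve_0<\ve^*$ there is $C$ such that every flow with $\ve\le\ve_0$, subsonic or not, satisfies
\begin{equation}\label{rate}
|u^\ve-\bar u|+|\rho^\ve-1|+|p^\ve-\bar p|\le C\ve^2W_\sigma,\qquad |u^\ve-u_\infty|\le CW_\sigma\qquad\text{a.e. in }\Omega .
\end{equation}
If $\sigma>n$, or if $\sigma\le n$ and $\phi=|x|^{-\sigma}$ for large $|x|$, then every flow satisfies
\[
\limsup_{|x|\to\infty}\frac{|u^\ve-\bar u|}{W_\sigma}>0 .
\]
\end{theorem}

\begin{theorem}\label{T3}
Let $\Lambda:[1,\infty)\to(0,\infty)$ be continuous and nonincreasing, with limit $0$.
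\begin{enumerate}
\item[(i)] If $\int_1^\infty\Lambda(r)\,dr/r<\infty$, then Theorem \ref{T1} applies to every $\phi\in C^1(\overline\Omega)$ such that $|\phi|+|x||\nabla\phi|\le C\Lambda(|x|)$ for large $|x|$.
\item[(ii)] If $\int_1^\infty\Lambda(r)\,dr/r=\infty$ and $\phi=\Lambda(|x|)\,x_1x_2/|x|^2$ for large $|x|$, then there is no flow for any $\ve\in(0,\ve^*)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T4}
Let $n\ge2$ and $\phi=0$. For every pressure law as above there are a $C^\infty$ obstacle, diffeomorphic to a ball, and numbers $0<\ve_1<\ve_2<\ve^*$ with the following property: there is a subsonic flow for $\ve=\ve_2$, and no flow for $\ve=\ve_1$. In particular, $\mathcal S\ne(0,\ve_c)$.
\end{theorem}

\begin{remark}
By Morrey's inequality on dyadic annuli, \eqref{old} implies the hypothesis of Theorem \ref{T2}, with the same $\sigma$ and with $\beta=\min\{\alpha,1-n/\ell\}$. The Newtonian potential of a body with bounded density and positive mass in $\R^3$ is covered, with $\sigma=1$. It is the motivating example in \cite{LWX}, but it is not in $L^2$. Theorem \ref{T1} also covers every $\phi\in C^\beta(\overline\Omega)\cap L^\ell(\Omega)$ with $\beta>0$ and $\ell<\infty$.
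\end{remark}

\begin{remark}
For smooth $\phi$ equal to $(\log|x|)^{-b}x_1x_2/|x|^2$ at infinity, Theorem \ref{T3} says that low Mach number flows exist if and only if $b>1$.
\end{remark}

\begin{remark}
If $\ve_c<\ve^*$, the estimate \eqref{rate} is uniform on the whole of $(0,\ve_c]$. We do not claim uniformity as $\ve_0\to\ve^*$. As in \cite{DO,LWX}, potentials are single valued, so flows with circulation are not considered.
\end{remark}

\section{The Linearized Airfoil Problem}

\subsection{The spaces $X^\beta$}
Since $|\Omega_r(x)|\ge cr^n$, for each fixed $\theta\in(0,1)$ we have
\begin{equation}\label{comp}
E(f;x,r')+|f_{x,r'}-f_{x,r}|\le C_\theta E(f;x,r)\qquad\text{for }\theta r\le r'\le r .
\end{equation}
Hence the integral in the norm is comparable to $\sum_{k\in\mathbb Z}\omega_f(r_k)$, where $r_k=\theta^k$. Each $f\in X^\beta$ has a mean at infinity $f_\infty$, and
\begin{equation}\label{tail}
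\sup_x\|f-f_\infty\|_{x,r}\le C\int_r^\infty\omega_f(t)\,\frac{dt}t .
\end{equation}
Let $G^\beta$ be the closed subspace of gradient fields $v\in(X^\beta)^n$ with $v_\infty=0$.

We record three elementary facts. First, suppose that $f$ is supported in a slab of width $\ell$, that $|f|\le m$, and that $|f(y)-f(z)|\le m(|y-z|/\ell)^b$ for some $b\in(0,1]$. Then
\begin{equation}\label{atom}
\omega_f(r)\le Cm\min\{(r/\ell)^b,(\ell/r)^{1/2}\},\qquad\text{so}\qquad\|f\|_{X^0}\le C_b\,m ,
\end{equation}
uniformly in $\ell$.

Second, fix $\nu\in(\alpha,1)$. If $f$ is bounded and $\omega_f(r_{k+1})\le\theta^\nu\omega_f(r_k)+b_k$ for all $k\in\mathbb Z$, then
\begin{equation}\label{iter}
\omega_f(r_k)\le\sum_{j<k}\theta^{\nu(k-1-j)}b_j,\qquad
\|f\|_{X^\beta}\le C\Big(\|f\|_{L^\infty}+\sum_kb_k+\sup_kr_k^{-\beta}b_k\Big).
\end{equation}

Third, every gradient in $L^2(\Omega)$ is an $L^2$ limit of gradients of functions in $C_c^\infty(\R^n)$. To see this, subtract the mean of the potential over a large annulus, cut off there, and use Poincar\'e's inequality.

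\begin{lemma}\label{nem}
$X^\beta$ is a Banach algebra. Let $\Psi\in C^{k+1}(\mathcal O)$, where $\mathcal O\subset\R^m$ is open and $k\ge0$. Then $f\mapsto\Psi(f)$ is a $C^k$ map on the set of $f\in(X^\beta)^m$ whose range is relatively compact in $\mathcal O$. It is analytic if $\Psi$ is. Its derivatives of order at most $k$ are bounded and uniformly continuous on bounded sets of functions with range in a fixed compact subset of $\mathcal O$.
\end{lemma}

\begin{proof}
The quantity $2E(f;x,r)^2$ is the mean of $|f(y)-f(z)|^2$ over $\Omega_r(x)^2$. So pointwise bounds on differences pass to $\omega_f$, and the algebra property follows. Completeness follows from Fatou's lemma.

After a cutoff, $\Psi$ has compact support. Let $\varpi$ be the modulus of continuity of $D\Psi$. The function $(a,b)\mapsto\Psi(a+b)-\Psi(a)$ has $a$-derivative at most $\varpi(|b|)$ and bounded $b$-derivative. Therefore
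\[
\|\Psi(f+g)-\Psi(f)\|_{X^\beta}\le C\|g\|_{X^\beta}+\varpi(\|g\|_{L^\infty})\|f\|_{X^\beta}.
\]
This proves the case $k=0$. Apply it to the derivatives of $\Psi$ and use Taylor's formula to obtain the general case. If $\Psi$ is analytic, the same argument for its holomorphic extension gives complex differentiability.
\end{proof}

\subsection{Decay of the mean oscillation}
Let $\kappa(r)=\min\{r^\alpha,r^{-n/2}\}$. Put $\kappa(x,r)=0$ if $B_r(x)\subset\Omega$, and $\kappa(x,r)=\kappa(r)$ otherwise. We call a measurable symmetric matrix field $a$ \emph{$\lambda$-elliptic} if $\lambda I\le a\le\lambda^{-1}I$.

Fix a smooth function $\chi_0$ which vanishes near $\overline\D$ and equals $1$ outside a ball. For $c\in\R^n$ put
\[
c^\sharp_i=\frac1{n-1}\sum_j\partial_j\big(\chi_0(y)(c_iy_j-c_jy_i)\big).
\]
Then $\Div c^\sharp=0$, and $c-c^\sharp$ has support in a fixed ball.

\begin{lemma}\label{step}
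Given $\lambda$, there are $\theta\in(0,1/4)$, $\eta>0$ and $C$ with the following property. Let $a$ be $\lambda$-elliptic, let $c\in\R^n$, and let $w\in H^1(\Omega_r(x))$ satisfy
\[
\int_\Omega(a\nabla w+f+c)\cdot\nabla\zeta=0\qquad\text{for all }\zeta\in C_c^\infty(B_r(x)).
\]
If $E(a;x,r)+\kappa(x,r)\le\eta$, then
\[
E(\nabla w;x,\theta r)\le\theta^\nu\|\nabla w\|_{x,r}+C\|f\|_{x,r}+C\kappa(x,r)|c| .
\]
\end{lemma}

\begin{proof}
Let $H$ be $\R^n$ or a half-space with $0\in\overline H$. Let $\bar a$ be constant and $\lambda$-elliptic, let $\bar c\in\R^n$, and suppose that
\begin{equation}\label{model}
\int_H(\bar a\nabla w+\bar c)\cdot\nabla\zeta=0\qquad\text{for all }\zeta\in C_c^\infty(B_{1/2}).
\end{equation}
Tangential derivatives of $w$ solve the homogeneous conormal problem, and the equation determines the remaining second derivative. Thus $|\nabla^2w|\le C(n,\lambda)\|\nabla w\|_{L^2(H\cap B_{1/2})}$ in $H\cap B_{1/4}$, independently of $\bar c$. Fix $\theta$ so that the mean oscillation of $\nabla w$ on $H\cap B_\theta$ is at most $\theta^\nu/2$ whenever $\int_{H\cap B_{1/2}}|\nabla w|^2\le|B_1|$.

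Suppose that the lemma fails for $\eta=1/j$ and $C=j$, at radii $t_j$, for every $j$. Rescale the balls to $B_1$, call the rescaled domains $\Omega^j$, and normalize $\|\nabla w_j\|_{0,1}=1$. The left side of the asserted inequality is then bounded, so $\|f_j\|_{0,1}+\kappa_j|c_j|\to0$. Along a subsequence one of three cases occurs.

(a) $B_{1/2}\subset\Omega^j$. Then $c_j$ does not contribute to the equation in $B_{1/2}$, and we drop it.

(b) $\partial\Omega^j$ meets $B_{1/2}$ and $t_j\to\infty$. We replace $c_j$ by $c_j-c_j^\sharp$, whose mean square norm is $O(\kappa_j|c_j|)$, and absorb this field in $f_j$.

(c) $\partial\Omega^j$ meets $B_{1/2}$ and $t_j\to0$. After a rotation, $\Omega^j=\{y_n>g_j(y')\}$ in $B_1$, with $-1/2\le g_j(0)\le0$ and $|\nabla g_j|\le C\kappa_j$. Let $c_j'$ be the horizontal part of $c_j$. The field $c_j'+(c_j'\cdot\nabla g_j)e_n$ is divergence free and tangent to the boundary. So $c_j'$ can be replaced by $-(c_j'\cdot\nabla g_j)e_n$ and absorbed in $f_j$. Testing with a fixed $\zeta\ge0$ equal to $1$ on $B_{3/4}$ shows that the remaining vertical part of $c_j$ is bounded.

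In all cases we may now assume that $f_j\to0$ in $L^2$ and $c_j\to\bar c$. We may also assume that $1_{\Omega^j}\to1_H$ and $1_{\Omega^j}a_j\to1_H\bar a$ in measure on $B_{1/2}$. After subtracting constants, the $w_j$ extend to a bounded sequence in $H^1(B_{1/2})$. In case (b) we use a fixed extension operator near the obstacle, and in case (c) we reflect. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to a solution $w$ of \eqref{model}. Testing with $\chi(w_j-w)$, where $0\le\chi\in C_c^\infty(B_{1/2})$, gives
\[
\int_{\Omega^j}\chi\,a_j\nabla(w_j-w)\cdot\nabla(w_j-w)=-\int_{\Omega^j}\chi\,(a_j\nabla w+f_j+c_j)\cdot\nabla(w_j-w)+o(1)\to0 .
\]
Hence $\limsup E(\nabla w_j;0,\theta)\le\theta^\nu/2$, a contradiction.
\end{proof}

\subsection{Solvability}

\begin{proposition}\label{lin}
Let $a$ be $\lambda$-elliptic.
\begin{enumerate}
\item[(i)] Suppose that $\int_1^\infty E(a;0,r)\,dr/r<\infty$. If $\Div(a\nabla w)=0$ and $\|\nabla w\|_{0,r}\to0$ as $r\to\infty$, then $\nabla w=0$.
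\item[(ii)] If $a,f\in X^\beta$, there is a unique $\nabla w\in G^\beta$ with $\Div(a\nabla w+f)=0$. It satisfies $\|\nabla w\|_{X^\beta}\le C\|f\|_{X^\beta}$, where $C$ depends only on $\Omega$, $\lambda$, $\beta$ and a bound for $\|a\|_{X^\beta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $\Div(a\nabla w+f)=0$, with $f$ bounded and $\|\nabla w\|_{0,r}\to0$. Fix $x$ and put
\begin{gather*}
m_k=(\nabla w)_{x,r_k},\qquad E_k=E(\nabla w;x,r_k),\\
\mu_k=E(a;x,r_k)+\kappa(r_k),\qquad b_k=E(f;x,r_k)+\mu_k\|f\|_{L^\infty}.
\end{gather*}
If $\mu_k\le\eta$, apply Lemma \ref{step} to $w-m_k\cdot y$, with $c=a_{x,r_k}m_k+f_{x,r_k}$. If $\mu_k>\eta$, use \eqref{comp}. In both cases,
\begin{equation}\label{rec}
E_{k+1}\le\theta^\nu E_k+C\mu_k(E_k+|m_k|)+Cb_k,\qquad |m_{k+1}-m_k|\le CE_k .
\end{equation}
For a large constant $C_0$, the quantity $Z_k=|m_k|+C_0E_k$ therefore satisfies
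\[
Z_{k+1}\le(1+C\mu_k)Z_k+Cb_k .
\]
Since $Z_k\to0$ as $k\to-\infty$, we obtain
\[
Z_k\le C\exp\Big(C\sum_{j<k}\mu_j\Big)\sum_{j<k}b_j .
\]
Taking $x=0$ and $f=0$ proves (i), and hence the uniqueness in (ii).

Under the hypotheses of (ii), letting $k\to\infty$ gives $\|\nabla w\|_{L^\infty}\le C\|f\|_{X^0}$. Taking the supremum over $x$ in \eqref{rec} then yields
\begin{equation}\label{rec2}
\omega_{\nabla w}(r_{k+1})\le\theta^\nu\omega_{\nabla w}(r_k)+C\omega_f(r_k)+C\big(\omega_a(r_k)+\kappa(r_k)\big)\|f\|_{X^0}.
\end{equation}
The estimate in (ii) follows from \eqref{iter}.

\textbf{Step 2.} We prove existence. Replacing $f$ by $f-(f_\infty)^\sharp$, we may assume $f_\infty=0$. Let $\chi_R=\chi(\cdot/R)$, $R\ge1$, be standard cutoffs. By \eqref{atom} they are bounded in $X^\beta$. The Lax--Milgram theorem gives solutions $\nabla w_R\in L^2$ for the data $\chi_Rf$, and Step 1 bounds them in $X^\beta$. By \eqref{tail},
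\[
\omega_{\chi_Rf}(r)\le C\omega_f(r)+C\omega_{\chi_R}(r)\int_r^\infty\omega_f(t)\,\frac{dt}t .
\]
So $\int_r^\infty\omega_{\chi_Rf}\,dt/t\to0$ as $r\to\infty$, uniformly in $R$. By \eqref{rec2}, \eqref{iter} and \eqref{tail}, $\|\nabla w_R\|_{0,r}\to0$ uniformly in $R$ as well. Any weak-$*$ limit of $\nabla w_R$ is the required solution.
\end{proof}

For $a=I$, define $\PP f=-\nabla w$. This is a bounded projection of $(X^\beta)^n$ onto $G^\beta$, and $\PP f=0$ if and only if $\Div f=0$. For $\lambda$-elliptic $a\in X^\beta$, the map $v\mapsto\PP(av)$ is an isomorphism of $G^\beta$, and its inverse is bounded as in (ii). The incompressible flow is $\bar u=u_\infty-\PP u_\infty$.

\section{Proof of Theorem \ref{T1}}

Fix $\delta_0<(\ve^*)^2$ and $L>q_\infty$. In this section we consider flows with $0\le\delta\le\delta_0$ and $|u|\le L$. Their states $(\delta,\phi,u)$ lie in the compact set
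\[
\K=\big\{(\delta,s,\xi):\ 0\le\delta\le\delta_0,\ \ \inf\phi\le s\le\sup\phi,\ \ |\xi|\le\min\{L,Q(\delta,s)\}\big\}.
\]
The flux $A$ is $C^2$ near $\K$. When it has to be evaluated elsewhere, we replace it by a compactly supported $C^2$ function which agrees with it near $\K$. Put
\[
e(x,r)=E(\phi;x,r)+\kappa(x,r).
\]

\subsection{Estimates which allow sonic points}
The first lemma uses only that $\phi$ is bounded.

\begin{lemma}\label{nstep}
Let $\K_0\subset\K$ be a compact set of states with $M<1$. There are $\theta,\eta,C$ such that, if $(\delta,\phi_{x,r},u_{x,r})\in\K_0$ and $E(u;x,r)+e(x,r)\le\eta$, then
\begin{equation}\label{nrec}
E(u;x,\theta r)\le\theta^\nu E(u;x,r)+Ce(x,r).
\end{equation}
\end{lemma}

\begin{proof}
Write $m=u_{x,r}$, $s=\phi_{x,r}$ and $\bar a=\partial_\xi A(\delta,s,m)$. Choose $\eta_1\in(0,L)$ so that $\partial_\xi A$ is uniformly positive within distance $2\eta_1$ of $\K_0$. At points where $|\phi-s|\le\eta_1$, set
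\[
a=\int_0^1\partial_\xi A\big(\delta,\phi,m+t(u-m)\big)\,dt ,
\]
and elsewhere set $a=\bar a$. The integrand is nonnegative, because the states with $M\le1$ form a ball. It is uniformly positive for $t\le\eta_1/(2L)$. So $a$ is $\lambda$-elliptic for a fixed $\lambda$, even if the flow has sonic points. Moreover,
\begin{gather*}
A(\delta,\phi,u)=a(u-m)+f+A(\delta,s,m),\\
|f|\le C|\phi-s|,\qquad |a-\bar a|\le C(|u-m|+|\phi-s|).
\end{gather*}
Where $|\phi-s|>\eta_1$, the bound on $f$ holds because all terms are bounded. Now apply Lemma \ref{step} to $\varphi-m\cdot y$.
\end{proof}

\begin{lemma}\label{far}
There are $\theta,R_0,C$, independent of the flow, such that whenever $|x|+r_k\ge R_0$, the inequality \eqref{nrec} holds at $(x,r_k)$ and
\begin{equation}\label{farest}
|u_{x,r_k}-u_\infty|+E(u;x,r_k)\le C\sum_{j<k}e(x,r_j).
\end{equation}
Consequently $u\to u_\infty$ at infinity, uniformly over all flows considered, and $\int_1^\infty\omega_u\,dr/r<\infty$.
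\end{lemma}

\begin{proof}
Since $\delta_0q_\infty^2<c_0^2$, we can take for $\K_0$ the states with $|s|+|\xi-u_\infty|\le\eta_0$, where $\eta_0$ is small. Put $Z_k=|u_{x,r_k}-u_\infty|+C_0E(u;x,r_k)$ with $C_0$ large. By \eqref{nrec} and \eqref{comp},
\[
Z_{k+1}\le Z_k+Ce(x,r_k)
\]
as long as $Z_k$, $e(x,r_k)$ and $|\phi_{x,r_k}|$ are below a fixed threshold.

The quantities $|\phi_{x,r_k}|$ and $\sum_{j\le k}e(x,r_j)$ are arbitrarily small once $|x|+r_k$ is large. For large $r_k$ this follows from $\phi\in X^0$. For large $|x|$ it follows from $\phi\to0$ and dominated convergence, since $e(x,r)\le\omega_\phi(r)+\kappa(r)$. As $Z_k\to0$ when $k\to-\infty$, induction on $k$ gives \eqref{nrec} and \eqref{farest}.

Letting $k\to\infty$ shows that $|u(x)-u_\infty|\le C\sum_je(x,r_j)\to0$ as $|x|\to\infty$. The last assertion follows by taking the supremum over $x$ in \eqref{nrec} and summing over $r_k\ge R_0$.
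\end{proof}

\subsection{Uniqueness}
Let $u,u'$ be flows with the same $\delta$, and put $\nabla w=u'-u$. Then $\Div(a\nabla w)=0$, where
\[
a=\int_0^1\partial_\xi A(\delta,\phi,u+t\nabla w)\,dt .
\]
This matrix is bounded, and it is positive definite wherever $u\ne u'$. By Lemma \ref{far}, it is uniformly elliptic outside a ball. Let $\tilde a=a$ outside that ball and $\tilde a=I$ inside it. For $r\ge1$,
\[
E(\tilde a;0,r)\le C\big(\omega_u(r)+\omega_{u'}(r)+\omega_\phi(r)+r^{-n/2}\big),
\]
so Proposition \ref{lin}(i) applies to $\tilde a$.

We have $\Div(\tilde a\nabla w+f)=0$ with $f=(a-\tilde a)\nabla w\in L^2$. Hence $\nabla w$ coincides with the Lax--Milgram solution of this equation, and $\nabla w\in L^2$. We may therefore test $\Div(a\nabla w)=0$ with $w$. This gives $\int_\Omega a\nabla w\cdot\nabla w=0$, so $u=u'$. Together with Lemma \ref{far}, this proves Theorem \ref{T1}(i).

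\subsection{Compactness and regularity}
We use the following form of subsonic-sonic compactness; compare \cite{HWW}. Let $u_j=\nabla\varphi_j$ solve $\Div A(\delta_j,\phi_j,u_j)=0$ in domains $\Omega^j$, with states in $\K$. Suppose that $\delta_j\to\delta$ and that $\phi_j\to\phi'$ locally uniformly. Suppose also that the domains are either all equal to $\Omega$, or are blow-ups of $\Omega$ converging to $\R^n$ or a half-space. Then a subsequence of $u_j$ converges in $L^2_{\rm loc}$ to a solution of the limit equation.

Indeed, extend the $\varphi_j$ to uniformly Lipschitz functions on $\R^n$. After normalization, a subsequence converges locally uniformly to some $\varphi$. The states of $u=\nabla\varphi$ lie in $\K$ by convexity in $\xi$. Testing with $\chi(\varphi_j-\varphi)$ and using weak convergence, we find
\[
\int_{\Omega^j}\chi\,\big(A(\delta_j,\phi_j,u_j)-A(\delta,\phi',u)\big)\cdot(u_j-u)\to0 .
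\]
Strict monotonicity and the continuity of $A$ give $u_j\to u$ locally in measure, as claimed.

\begin{lemma}\label{reg}
Every subsonic flow satisfies $u-u_\infty\in G^\beta$.
\end{lemma}

\begin{proof}
We first show that $\omega_u(r)\to0$ as $r\to0$. Otherwise $E(u;x_j,t_j)\ge c>0$ with $t_j\to0$. Blow up at $(x_j,t_j)$. Since $\phi$ is uniformly continuous, the compactness above gives a solution of $\Div A(\delta,s,\nabla\varphi)=0$ in $\R^n$ or a half-space. Here $s$ is constant, and $\nabla\varphi$ is nonconstant and uniformly subsonic. In the half-space case, even reflection gives an entire solution, because $A$ commutes with orthogonal maps. Each difference $\varphi(\cdot+h)-\varphi$ is a bounded entire solution of a uniformly elliptic linear equation in divergence form. By the De Giorgi--Nash estimate \cite[Theorem 8.22]{GT}, it is constant. Thus $\varphi$ is affine, a contradiction.

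For small $r$, the mean states $(\delta,\phi_{x,r},u_{x,r})$ are uniformly subsonic, by convexity and the uniform continuity of $\phi$. For large $r$ they are close to $(\delta,0,u_\infty)$, and $\omega_u(r)$ is small, by Lemma \ref{far}. So Lemma \ref{nstep} gives
\[
\omega_u(\theta r)\le\theta^\nu\omega_u(r)+C\big(\omega_\phi(r)+\kappa(r)\big)
\]
for small and for large $r$. For the remaining $r$ this holds because $u$ is bounded. The lemma follows from \eqref{iter}.
\end{proof}

\subsection{Dependence on the Mach number}
Define
\[
\mathcal F(\delta,v)=\PP A(\delta,\phi,u_\infty+v),\qquad (\delta,v)\in\R\times G^\beta .
\]
Its domain consists of the pairs whose states form a relatively compact subset of the open set where the original flux $A$ is defined and $\partial_\xi A>0$. By Lemma \ref{nem}, $\mathcal F$ is $C^k$ if $\tilde p\in C^{k+1}$, and analytic if $\tilde p$ is. By Lemma \ref{reg}, its zeros with $0<\delta<(\ve^*)^2$ are exactly the subsonic flows. Also $\mathcal F(0,\bar u-u_\infty)=0$.

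At every zero, $D_v\mathcal F=\PP(\partial_\xi A\,\cdot)$ is an isomorphism by Proposition \ref{lin}. The implicit function theorem and uniqueness show that $\mathcal S$ is open, that it contains all small $\ve$, and that $u^\ve$ depends on $\delta$ as stated in (iii). The same follows for $\rho^\ve$ and $p^\ve$ from \eqref{bern} and Lemma \ref{nem}. Differentiating at $\delta=0$ gives
\begin{equation}\label{first}
u^\ve=\bar u+\delta\nabla\varphi^{[1]}+o(\delta)\quad\text{in }X^\beta,\qquad \nabla\varphi^{[1]}=-c_0^{-2}\PP(\bar p\,\bar u).
\end{equation}
Since $Q$ is bounded when $\delta$ stays away from $0$, all flows with $\delta\le\delta_0$ satisfy
\begin{equation}\label{sup}
\|u^\ve-\bar u\|_{L^\infty}\le C\delta .
\end{equation}
In particular, one value of $L$ serves for all of them.

Finally, suppose $\ve_c<\ve^*$ and let $\ve_j\uparrow\ve_c$. By the compactness above and Lemma \ref{far}, a subsequence of $u^{\ve_j}$ converges to a flow at $\ve_c$. This flow is not subsonic, since $\mathcal S$ is open. If $\sup M^{\ve_j}$ stayed away from $1$, the limit would be subsonic. This proves (ii) and completes the proof of Theorem \ref{T1}. \qed

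\section{Proofs of Theorems \ref{T2} and \ref{T3}}

Given a flow, extend $\psi=\varphi-u_\infty\cdot x$ to $\R^n$ by a fixed linear operator which is bounded on Lipschitz functions and preserves constants. Put
\[
v=\nabla\psi,\qquad a_\delta=\diag(1-\delta q_\infty^2/c_0^2,1,\dots,1),\qquad N_\delta=1_\Omega\,\rho u-u_\infty-a_\delta v .
\]
Then $v$ and $N_\delta$ are bounded, and
\begin{equation}\label{PG}
\dv(a_\delta v+N_\delta)=0\qquad\text{in }\R^n .
\end{equation}
The operator $\dv(a_\delta\nabla\,\cdot)$ is that of Prandtl and Glauert. Since $a_\delta=\partial_\xi A(\delta,0,u_\infty)$, in $\Omega$ we have
\begin{equation}\label{N}
N_\delta=\delta c_0^{-2}\phi\,u_\infty+\mathcal R(\phi,v),\qquad \mathcal R(0,0)=0,\qquad |D\mathcal R(s,z)|\le C(|s|+|z|).
\end{equation}
For small $(s,z)$ the last constant can be replaced by $C\delta$. This is seen from the formulas
\[
\partial_sA=\delta(\tilde h^{-1})'(\delta B)\,\xi,\qquad \partial_\xi A=\tilde h^{-1}(\delta B)I-\delta(\tilde h^{-1})'(\delta B)\,\xi\otimes\xi .
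\]

\subsection{Far-field estimates}
Let $\mathcal G_\delta$ be the fundamental solution of $\dv(a_\delta\nabla\,\cdot)$, and let $K_\delta=-\nabla^2\mathcal G_\delta$. Let $T_\delta$ be the Calder\'on--Zygmund operator with symbol $-\xi\otimes\xi/(\xi\cdot a_\delta\xi)$. Its kernel off the origin is $K_\delta$, which is homogeneous of degree $-n$ and smooth in $\delta\in[0,\delta_0]$, where $\delta_0=\ve_0^2$. All bounds in this subsection, including the radii in the definition of $Y_\tau$, are uniform in $\delta$ and in the flow.

\begin{lemma}\label{CZ}
Let $N\in L^\infty(\R^n)\cap Y_\tau$, $\tau>0$. Then $|T_\delta N|\le CW_\tau$ for large $|x|$, with $C$ linear in the bounds on $N$. More precisely:
\begin{enumerate}
\item[(a)] if $\tau<n$, then $T_\delta N\in Y_\tau$;
\item[(b)] if $\tau=n$, then $T_\delta N(x)=K_\delta(x)\int_{|y|<|x|}N+O(|x|^{-n})$;
\item[(c)] if $\tau>n$, then $T_\delta N(x)=K_\delta(x)\int_{\R^n}N+o(|x|^{-n})$.
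\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large $x$. Use smooth cutoffs at scale $|x|$ to write $N=N'+N''+N'''$, with supports in $\{|y|\le|x|/2\}$, $\{|x|/4\le|y|\le4|x|\}$ and $\{|y|\ge2|x|\}$ respectively. On $B_{|x|/4}(x)$, the functions $T_\delta N''$ and $T_\delta N'''$ are $O(|x|^{-\tau})$ in the scaled $C^\beta$ norm. For the first this is the Schauder estimate, and for the second it follows from the kernel bounds. On the same ball, the scaled $C^1$ norm of $T_\delta N'$ is at most $C|x|^{-n}\int|N'|$. Finally,
\[
\Big|T_\delta N'(x)-K_\delta(x)\int N'\Big|\le C|x|^{-n-1}\int|y||N'|\,dy .
\]
The assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\textbf{Step 1. A first rate.} Let $\tau=\min\{\sigma,n/4\}$. Then $\omega_\phi(r)\le C\min\{r^\beta,r^{-\tau}\}$, so $\phi\in X^\beta$. For large $|x|$,
\[
e(x,r)\le C|x|^{-\tau}(r/|x|)^\beta\quad\text{if }r\le|x|/4,\qquad e(x,r)\le Cr^{-\tau}\quad\text{if }r\ge|x|/4 .
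\]
By \eqref{farest}, $|v(x)|$ and $E(u;x,r)$ are $O(|x|^{-\tau})$. Iterating \eqref{nrec} downwards from $r\sim|x|$ gives $E(u;x,r)\le C|x|^{-\tau}(r/|x|)^\beta$, since $\beta<\nu$. By Campanato's theorem, $v\in Y_\tau$.

\textbf{Step 2. The sharp rate.} Now $v$ and $N_\delta$ lie in $L^\ell(\R^n)$ for some finite $\ell>1$. By \eqref{PG} and Liouville's theorem, $v=T_\delta N_\delta$. If $v\in Y_\tau$ with $\tau\le\sigma$, then \eqref{N} gives $\delta^{-1}N_\delta\in Y_{\min\{\sigma,2\tau\}}$. After finitely many applications of Lemma \ref{CZ}(a) we reach $v\in Y_{\min\{\sigma,3n/4\}}$. Hence
\[
\delta^{-1}N_\delta\in Y_{\min\{\sigma,3n/2\}} .
\]
For $\delta=0$ we have $v_0=T_0N_0$, where $N_0=-1_\D(u_\infty+v_0)$. In particular $|\bar u-u_\infty|\le C(1+|x|)^{-n}$. By \eqref{sup}, $\|N_\delta-N_0\|_{L^\infty}\le C\delta$. In $\Omega$,
\[
u^\ve-\bar u=T_\delta(N_\delta-N_0)+(T_\delta-T_0)N_0 .
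\]
For large $|x|$, the first term is $O(\delta W_\sigma)$ by Lemma \ref{CZ}, and the second is $O(\delta|x|^{-n})$. For bounded $|x|$ we use \eqref{sup}. This proves the bounds on the velocity in \eqref{rate}. They imply $|B|\le CW_\sigma$ and $|B-\bar p|\le C\delta W_\sigma$. By \eqref{bern}, $\rho^\ve-1=O(\delta B)$ and $p^\ve-B=O(\delta B^2)$, so \eqref{rate} follows.

\textbf{Step 3. Optimality.} Let $\sigma>n$ and $d_\delta=\int N_\delta$. Lemma \ref{CZ}(c) gives
\begin{equation}\label{dipole}
u^\ve-u_\infty=K_\delta(x)d_\delta+o(|x|^{-n}),\qquad d_\delta=d_0+O(\delta).
\end{equation}
Testing \eqref{PG} for $\delta=0$ with $\psi$ gives $\int_\D u_\infty\cdot v_0=\int_\Omega|v_0|^2$. Therefore
\[
-d_0\cdot u_\infty=q_\infty^2|\D|+\int_\Omega|v_0|^2>0 ,
\]
which is the classical positivity of the added mass.

If $u^\ve-\bar u=o(|x|^{-n})$, homogeneity gives $d_\delta\cdot\nabla\mathcal G_\delta=d_0\cdot\nabla\mathcal G_0=:g$ off the origin. There $\Delta g=\dv(a_\delta\nabla g)=0$, so $\partial_1^2g=0$. As $g$ decays, $g=0$. This contradicts $d_0\ne0$.

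Now let $\sigma\le n$ and $\phi=|x|^{-\sigma}$ at infinity. Then $\bar u-u_\infty=o(W_\sigma)$, so it suffices to show that $v$ is not $o(W_\sigma)$. By \eqref{N},
\[
N_\delta=\delta c_0^{-2}|x|^{-\sigma}u_\infty+O(W_\sigma^2).
\]
If $\sigma<n$ and $v=o(|x|^{-\sigma})$, rescaling \eqref{PG} gives $\partial_1|x|^{-\sigma}=0$ off the origin, which is false. If $\sigma=n$, Lemma \ref{CZ}(b) gives $v=c\,\delta\log|x|\,K_\delta(x)u_\infty+O(|x|^{-n})$ with $c>0$.
\end{proof}

Formula \eqref{dipole} answers the questions in \cite{MW}. Without force, every flow approaches $u_\infty$ at the rate $|x|^{-n}$. This rate is attained, for every obstacle, by the incompressible flow and by all flows with small $\ve$.

\subsection{Sharpness of the Dini condition}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Decompose $\phi$ by a smooth dyadic partition of unity. By \eqref{atom}, the piece at scale $2^k$ has $X^0$ norm at most $C\Lambda(2^{k-1})$ for large $k$. These numbers are summable.

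(ii) Suppose that $u$ is a flow. Take $\theta$ from Lemma \ref{nstep} for the states near $(\delta,0,u_\infty)$. Put
\[
R_k=\theta^{-k},\qquad E_k=E(u;0,R_k),\qquad P_k=\|\phi\|_{0,R_k},\qquad S_m=\sum_{k=1}^m\Lambda(R_k).
\]
Then $S_m\to\infty$. Since $P_k\le CR_k^{-n/2}+C\sum_{j=0}^k\theta^{(k-j)n/2}\Lambda(R_j)$, we have $\sum_{k=1}^mP_k\le C+CS_m$. For large $k$, Lemma \ref{nstep} gives
\[
E_{k-1}\le\theta^\nu E_k+C(P_k+R_k^{-n/2}).
\]
Summing, we obtain
\begin{equation}\label{sum}
\sum_{k=1}^m(E_k+P_k)\le C+CS_m .
\end{equation}

Let $\varrho(x)=(x\cdot a_\delta^{-1}x)^{1/2}\ge|x|$, and let $z_R=x_2\max\{\varrho,R\}^{-n}$. The function $z_R$ is the second component of the gradient field $a_\delta^{-1}x\max\{\varrho,R\}^{-n}$. Since $\dv(x\max\{\varrho,R\}^{-n})=nR^{-n}1_{\{\varrho<R\}}$, we get
\[
\dv(a_\delta\nabla z_R)=nR^{-n}\partial_21_{\{\varrho<R\}} .
\]
The function $\zeta_k=z_{R_{k-1}}-z_{R_k}$ is Lipschitz and supported in $\overline{B_{R_k}}$, with $|\nabla\zeta_k|\le CR_k^{-n}$. By the last identity, $\int a_\delta v\cdot\nabla\zeta_k$ is a fixed multiple of the difference of the means of $v_2$ over $\{\varrho<R_{k-1}\}$ and $\{\varrho<R_k\}$. These terms telescope and $v$ is bounded. So \eqref{PG} gives
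\begin{equation}\label{bdd}
\sum_{k=1}^m\int N_\delta\cdot\nabla\zeta_k=O(1).
\end{equation}

We now insert \eqref{N}. For large $k$ the main term has a sign:
\[
\int\phi\,\partial_1\zeta_k=-\frac n{(a_\delta)_{11}}\int_{R_{k-1}<\varrho<R_k}\Lambda(|x|)\frac{x_1^2x_2^2}{|x|^2\varrho^{n+2}}\,dx\le-c\Lambda(R_k).
\]
Let $\bar v_k=v_{0,R_k}$. As $\int\nabla\zeta_k=0$, we may subtract the constant $\mathcal R(0,\bar v_k)$ from $N_\delta$. We have
\[
|\mathcal R(\phi,v)-\mathcal R(0,\bar v_k)|\le C(|\phi|+|v|+|\bar v_k|)(|\phi|+|v-\bar v_k|).
\]
By the Cauchy--Schwarz inequality and the condition at infinity, this contributes $o(1)(E_k+P_k)$ as $k\to\infty$. The obstacle contributes $O(R_k^{-n})$. By \eqref{sum}, the sum in \eqref{bdd} is at most $-c'S_m+o(S_m)$ with $c'>0$. It tends to $-\infty$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T4}}

In this section $\phi=0$, the boundary is smooth, and $q_\infty=1$ after scaling. We write $A(\xi)$ for $A(\delta,0,\xi)$. Since $A$ commutes with rotations, we may use orthonormal coordinates adapted to a boundary point.

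We deform the obstacle by maps $\Phi(x)=x+K(x)e_n$, where $K\in C_c^\infty(\R^n)$ and $P=\nabla K$ satisfies $P_n>-1$. Such a map is a diffeomorphism of $\R^n$. A potential solves the flow equation in $\Phi(\Omega)$ if and only if its pull-back $\varphi$ satisfies $\Div A^P(\nabla\varphi)=0$ in $\Omega$, where
\begin{equation}\label{pull}
A^P(\xi)=(1+P_n)A(\xi^P)-\big(P\cdot A(\xi^P)\big)e_n,\qquad \xi^P=\xi-\frac{\xi_nP}{1+P_n}.
\end{equation}
When $\xi^P$ is subsonic, the matrix $\partial_\xi A^P=(\det D\Phi)\,D\Phi^{-1}\partial_\xi A(\xi^P)D\Phi^{-T}$ is symmetric and positive.

\subsection{Surface streamlines depend on the Mach number}

\begin{lemma}\label{turn}
There are a smooth obstacle diffeomorphic to a ball, numbers $\ve_1<\ve_2$ in $\mathcal S$, a point $x_0\in\Gamma$ and a unit tangent vector $e$ at $x_0$ such that
\[
u^{\ve_2}(x_0)\cdot e=0<u^{\ve_1}(x_0)\cdot e .
\]
\end{lemma}

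\begin{proof}
\textbf{Case $n=2$.} We find a stagnation point which moves with $\ve$. Let $\Omega$ be the image of $\{|z|>1\}$ under a conformal map with derivative $(1+bz^{-2})^{-1}$, where $b=i\tau$ and $\tau>0$ is small. Put $w=z^{-2}$. The incompressible potential is $\operatorname{Re}f$ with $f=z+1/z$, and its complex velocity is $V=(1-w)(1+bw)$.

By \eqref{first} and conformal invariance, $\nabla\varphi^{[1]}\in L^2$ and
\[
\Div\Big(\nabla\varphi^{[1]}+\frac{1-|V|^2}{2c_0^2}\,\nabla\operatorname{Re}f\Big)=0\qquad\text{in }\{|z|>1\}.
\]
Let $s_k$ be the coefficient of $\sin k\vartheta$ in $\varphi^{[1]}(e^{i\vartheta})$. Test with $\operatorname{Re}(iz^{-k})=|z|^{-k}\sin k\vartheta$ and integrate in the angle first. The angular integral of $\overline{f'}z^{-k-1}$ is real, so
\[
\pi s_k=\frac1{2c_0^2}\operatorname{Im}\int_{|z|>1}\overline{Vf'}\,Vz^{-k-1}.
\]
Here
\[
Vf'=1+(b-2)w+(1-2b)w^2+bw^3,
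\]
so only $k=1,3,5$ contribute. Moreover,
\[
V\,(w+3w^2+5w^3)=w+(2+b)w^2+(2+2b)w^3+O(w^4),\qquad \int_{|z|>1}|w|^{2j}=\frac\pi{2j-1}.
\]
It follows that
\[
\partial_\vartheta\varphi^{[1]}\big|_{\vartheta=0}=\sum_kks_k=\frac1{2c_0^2}\operatorname{Im}\Big[(\bar b-2)+\frac{(1-2\bar b)(2+b)}3+\frac{\bar b(2+2b)}5\Big]=\frac{2\tau}{15c_0^2}\ne0 .
\]

On the circle, $\partial_\vartheta\varphi^\ve=-2\sin\vartheta+\delta\,\partial_\vartheta\varphi^{[1]}+o(\delta)$ uniformly. Let $\vartheta_2$ be a maximum point of $\varphi^{\ve_2}$ on the circle. Then $\vartheta_2\to0$ as $\ve_2\to0$. With $\delta_1=\delta_2/2$,
\[
\partial_\vartheta\varphi^{\ve_2}(\vartheta_2)=0,\qquad \partial_\vartheta\varphi^{\ve_1}(\vartheta_2)=-\tfrac12\delta_2\big(\partial_\vartheta\varphi^{[1]}(0)+o(1)\big).
\]
The second number is nonzero for small $\ve_2$.

\textbf{Case $n\ge3$.} Velocities on $\Gamma$ are tangential. So it suffices to find a boundary point at which $u^{\ve_1}$ and $u^{\ve_2}$ are linearly independent.

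Start with a smooth ball-like obstacle whose boundary has a flat open piece. By unique continuation, $\bar u\ne0$ at some point of that piece. Take this point as the origin, with $\Omega=\{x_n>0\}$ nearby. Choose small $\ve_1<\ve_2$ such that $u^{\ve_i}(0)\ne0$ and the Mach numbers $M_i=M^{\ve_i}(0)$ are different. This is possible since $M^\ve(0)\to0$. If the two velocities at $0$ are independent, we are done. Otherwise we may assume $u^{\ve_i}(0)=U_ie_1$.

Fix $k\in C_c^\infty(\R^n)$ with $h:=k(\cdot,0)\not\equiv0$. Deform by $K=tsk(x/s)$, and put $P=(\nabla k)(x/s)$. For fixed small $s$, the implicit function theorem gives subsonic flows at both $\ve_i$ for small $|t|$. Their pulled-back gradients $\nabla\varphi_i^t$ are $C^1$ in $t$ with values in $X^0$. By \eqref{pull}, the derivative at $t=0$ solves
\[
\Div(a\nabla\dot\varphi_i+f)=0,\qquad a=\partial_\xi A(u),\qquad f=P_nA(u)-(P\cdot A(u))e_n-u_n\,aP,
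\]
where $u=u^{\ve_i}$. By \eqref{atom}, $\|f\|_{X^0}\le C$, and clearly $\|f\|_{L^2}\le Cs^{n/2}$. By Proposition \ref{lin} and the energy estimate, the functions $(\dot\varphi_i(sy)-\dot\varphi_i(0))/s$ have gradients bounded in $L^2\cap L^\infty$.

Along a sequence $s\to0$, these functions converge locally uniformly on $\{y_n\ge0\}$ to some $w_i$ with $\nabla w_i\in L^2$. The limit of $f(sy)$ is $\rho^{\ve_i}(0)U_i(\partial_nk\,e_1-\partial_1k\,e_n)$, which is divergence free. Therefore
\[
\Delta w_i-M_i^2\partial_1^2w_i=0\quad\text{in }\{y_n>0\},\qquad \partial_nw_i=U_i\partial_1h\quad\text{on }\{y_n=0\}.
\]
Taking the Fourier transform in $y'$, we find on the boundary
\begin{equation}\label{symb}
\widehat{\partial_2w_i}=\frac{U_i\,\xi_1\xi_2\,\hat h(\xi')}{(|\xi'|^2-M_i^2\xi_1^2)^{1/2}} .
\end{equation}

Suppose that for all these deformations the two velocities are everywhere dependent on the boundary. Then $\partial_1\varphi_1^t\,\partial_2\varphi_2^t=\partial_2\varphi_1^t\,\partial_1\varphi_2^t$ on the flat piece. Differentiate at $t=0$, rescale, and let $s\to0$. The rescaled tangential derivatives of $\dot\varphi_i$ converge weak-$*$ on the boundary, and their coefficients converge locally uniformly. We obtain $U_1\partial_2w_2=U_2\partial_2w_1$ on $\{y_n=0\}$. By \eqref{symb} this forces $M_1=M_2$, a contradiction.
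\end{proof}

\subsection{Attaching a fin}
Take the obstacle of Lemma \ref{turn}, and write $U=u^{\ve_1}$ and $V=u^{\ve_2}$. Choose coordinates in which $x_0=0$, $e=e_1$, and $\Omega=\{x_n>g(x')\}$ near $0$, with $g(x')=O(|x'|^2)$. Thus
\[
U_1(0)>0,\qquad V_1(0)=V_n(0)=0 .
\]
Let $\chi\in C_c^\infty(-2,2)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put
\[
k(y)=\chi(y_1/\eta)\prod_{j=2}^n\chi(\mu y_j),\qquad \Phi_\tau(x)=x+\tau s\,k(x/s)e_n,\qquad \Omega^\tau=\Phi_\tau(\Omega),
\]
for $0\le\tau\le1$. The small parameters are chosen in the order $\eta,\mu,s$. The constants $c,C$ are independent of all three, and $C_\eta$ depends only on $\eta$.

For small $\mu$, each $\Phi_\tau$ is a diffeomorphism. For small $s$, we have $|g(x')|\le s/8$ when $|x'|\le2ns/\mu$. Near $0$, therefore,
\[
\Omega^\tau=\{x_n>g(x')+\tau s\,k(x'/s,0)\}.
\]
These domains decrease with $\tau$. With $\mathfrak v=\mu^{2-n}s^n$, we have $|\Omega\setminus\Omega^1|\le C\eta\mathfrak v$.

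\medskip
\textbf{Step 1. If $\eta$ is small, some $\Omega^\tau$ carries no flow at $\ve_1$.}
Suppose that every $\Omega^\tau$ carries a flow $U^\tau$ at $\ve_1$. Let $Q$ be the sonic speed. Define $\mathsf j(|\xi|)=|A(\xi)|$ for $|\xi|\le Q$, and
\[
F(\xi)=\int_0^{|\xi|}\mathsf j(\min\{t,Q\})\,dt .
\]
Then $F\ge0$ is convex, $\nabla F$ is Lipschitz, and $\nabla F=A$ on $\{|\xi|\le Q\}$. For $\nabla\psi\in L^2\cap L^\infty(\Omega)$, put
\[
\mathcal J_\tau(\psi)=\int_\Omega\Big[1_{\Omega^\tau}F(U+\nabla\psi)-F(U)-A(U)\cdot\nabla\psi\Big]\,dx,\qquad m(\tau)=\inf\mathcal J_\tau .
\]
By Theorem \ref{T2}, $U^\tau-U\in L^2(\Omega^\tau)$. The field $1_{\Omega^\tau}A(U^\tau)-A(U)$ is in $L^2(\Omega)$ and has $\Div$ equal to zero, so it is orthogonal to all $L^2$ gradients. By convexity, every admissible $\psi$ with $U+\nabla\psi=U^\tau$ on $\Omega^\tau$ minimizes $\mathcal J_\tau$. In particular, $m(0)=0$.

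Let $\tau<\tau'$ be close. Extend the potential of $U^{\tau'}$ to the thin layer $\Omega^\tau\setminus\Omega^{\tau'}$ by composing it with the nearest point projection onto $\partial\Omega^{\tau'}$. The extension has gradient at most $2Q$, provided $\tau'-\tau$ is below a threshold which is uniform in $\tau\in[0,1]$. Using it as a competitor gives
\[
m(\tau)\le m(\tau')+\max_{|\xi|\le2Q}F(\xi)\ |\Omega^\tau\setminus\Omega^{\tau'}| .
\]
Summing over a fine partition of $[0,1]$, we obtain
\begin{equation}\label{low}
m(1)\ge-C\eta\mathfrak v .
\end{equation}

On the other hand, a potential which changes quickly across the fin lowers the energy by a fixed multiple of $\mathfrak v$. Let $\Theta(r)=\max\{-1,\min\{1,r\}\}$ and
\[
\psi(x)=ts\,\Theta(y_1/\eta)Z(y),\qquad Z(y)=\chi(y_1)\chi(8y_n-4)\prod_{j=2}^{n-1}\chi(2\mu y_j),\qquad y=x/s,
\]
where $t>0$. Then
\[
\nabla\psi=t\eta^{-1}1_{\{|y_1|<\eta\}}Z\,e_1+O(t),
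\]
and the support of $\psi$ has volume at most $C\mathfrak v$. The part of this support where $|y_1|<\eta$ lies in the fin $\Omega\setminus\Omega^1$. So the integral over $\Omega^1$ in $\mathcal J_1(\psi)$ is at most $Ct^2\mathfrak v$. For small $s$ we have $A(U)\cdot e_1\ge c$ on the support, and hence
\[
\int_{\Omega\setminus\Omega^1}A(U)\cdot\nabla\psi\ge(c-C\eta)\,t\,\mathfrak v .
\]
As $F\ge0$, it follows that $m(1)\le(Ct^2-ct+C\eta t)\mathfrak v$. Choosing first $t$ and then $\eta$ small contradicts \eqref{low}. We fix this $\eta$. It does not depend on $\mu$ or $s$.

\medskip
\textbf{Step 2. If $\mu$ and then $s$ are small, every $\Omega^\tau$ carries a subsonic flow at $\ve_2$.}
Now $A$ is the flux at $\ve_2$. The field $P=\tau(\nabla k)(x/s)$ is supported in the slab $\{|x_1|\le2\eta s\}$. By \eqref{atom},
\[
\|P\|_{X^0}\le C_\eta,\qquad \|P-P_1e_1\|_{X^0}\le C_\eta\mu .
\]
Let $\chi_s$ be a standard cutoff at $0$ of scale $\sqrt s$. For small $s$, it equals $1$ on the support of $P$. Put
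\[
V^*=V-\chi_s(V_1e_1+V_ne_n).
\]
The field $V$ is H\"older continuous and $V_1(0)=V_n(0)=0$. So \eqref{atom} gives $\|V-V^*\|_{X^0}\to0$ as $s\to0$. On the support of $P$ we have $V_1^*=V_n^*=0$, and \eqref{pull} shows that
\[
A^{P_1e_1}(V^*)=A(V^*)\qquad\text{in }\Omega .
\]

Since $V_n(0)=0$, we also have $V^P-V\to0$ uniformly as $s\to0$. Hence the pairs $(P,V)$ and $(P_1e_1,V^*)$ take values in a compact set, depending only on $\eta$, on which $P_n>-1$ and $\xi^P$ is subsonic. By Lemma \ref{nem},
\[
\|A^P(V)-A(V)\|_{X^0}\le\|A^P(V)-A^{P_1e_1}(V^*)\|_{X^0}+\|A(V^*)-A(V)\|_{X^0}
\]
is arbitrarily small when $\mu$ and then $s$ are small, uniformly in $\tau$.

Consider $\mathcal F_\tau(v)=\PP A^P(V+v)$ for $v\in G^0$. Since $\PP A(V)=0$, the norm of $\mathcal F_\tau(0)$ is arbitrarily small. The matrix $\partial_\xi A^P(V)$ has ellipticity constant and $X^0$ norm controlled by $\eta$ alone. So Proposition \ref{lin} gives $\|D\mathcal F_\tau(0)^{-1}\|\le C_\eta$. By Lemma \ref{nem}, $D\mathcal F_\tau$ has near $0$ a modulus of continuity depending only on $\eta$. Thus
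\[
v\longmapsto v-D\mathcal F_\tau(0)^{-1}\mathcal F_\tau(v)
\]
is a contraction of a small ball of $G^0$ whose radius depends only on $\eta$. Its fixed point gives a subsonic flow in $\Omega^\tau$.

\medskip
Fix $\eta,\mu,s$ so that both steps apply, and take $\tau$ from Step 1. The obstacle $\Phi_\tau(\D)$ is smooth and diffeomorphic to a ball. It admits a subsonic flow at $\ve_2$ and no flow at $\ve_1<\ve_2$. This proves Theorem \ref{T4}. \qed

\end{document}
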